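\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{thmKM}{Theorem KM}
\newtheorem*{thmDH}{Theorem DH}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hc}{\mathcal{H}^f_\infty}
\newcommand{\ve}{\varepsilon}
\newcommand{\vv}[1]{\mathbf{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Multiplicative zero-full laws for Hausdorff measures\\ without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
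\maketitle

\vspace*{-8ex}

\begin{abstract}
We determine the Hausdorff $f$-measure of the set of multiplicatively $\psi$-approximable points, with and without coprimality, for every approximating function $\psi$ and every dimension function $f$. This answers a question of Fr\"uhwirth and Hauke. The case of Lebesgue measure contains the multiplicative Duffin-Schaeffer theorem of Beresnevich, Haynes and Velani and the recent solutions of their two conjectures. For other measures the criterion takes a new form. In the plane, for $1<s<2$, the $s$-measure is zero or infinite according as $\sum_d\varphi(d)\big(\sum_{q:\,d\mid q}\psi(q)/q\big)^{s-1}$ converges or diverges. The results extend to general non-convex domains and to systems of linear forms.
\end{abstract}

\textit{Keywords}: Multiplicative Diophantine approximation, Hausdorff measure, Duffin-Schaeffer theorem, mass transference

\textit{Subject classification}: 11J13, 11J83, 11K60, 28A78

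\section{Introduction}

Let $I=[0,1]$ and let $\psi:\N\to[0,\infty)$ be any function. We study the sets
\begin{align*}
\cS^\times_n(\psi)&:=\Big\{\vv x\in I^n:\prod_{i=1}^n\|qx_i\|<\psi(q)\text{ for i.m. }q\in\N\Big\},\\
\cD^\times_n(\psi)&:=\Big\{\vv x\in I^n:\prod_{i=1}^n\|qx_i\|'<\psi(q)\text{ for i.m. }q\in\N\Big\}.
\end{align*}
Here `i.m.' abbreviates `infinitely many', $\|qx\|$ is the distance from $qx$ to $\Z$, and $\|qx\|'$ is the distance from $qx$ to the integers coprime to $q$. Beresnevich, Haynes \& Velani \cite{BHV} proved that the Lebesgue measure $|\cdot|$ of each set is $0$ or $1$. For $\psi<\frac12$ they also proved that both sets are null if
\begin{equation}\label{gal}
\sum_{q=1}^\infty\psi(q)\big(\log\psi(q)^{-1}\big)^{n-1}
\end{equation}
converges, and that both are full if it diverges and an extra hypothesis holds. The hypothesis is that infinitely many partial sums of \eqref{gal} lose only a bounded factor when the weights $(\varphi(q)/q)^n$ are inserted.

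Our aim is a statement of this kind for all $\psi$ and all Hausdorff measures. A \emph{dimension function} is a continuous non-decreasing function $f:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. For $E\subset\R^n$ and $0<\rho\le\infty$, let $\cH^f_\rho(E)$ be the infimum of $\sum_jf(r_j)$ over countable covers of $E$ by axis-parallel cubes of sides $r_j\le\rho$. Then $\cH^f:=\lim_{\rho\to0}\cH^f_\rho$ is the Hausdorff $f$-measure and $\Hc$ is the Hausdorff $f$-\emph{content}. We write $\cH^s$ when $f(r)=r^s$. Let us say that a series \emph{governs} $\cH^f(E)$, for a set $E\subset I^n$, if
$$
\cH^f(E)=\begin{cases}0&\text{when the series converges},\\ \cH^f(I^n)&\text{when the series diverges}.\end{cases}
$$

\subsection{What is known: Lebesgue versus Hausdorff}

Let $n\ge2$ and $\psi\le\frac12$. For Lebesgue measure the theory is now complete. Building on the proof of the Duffin-Schaeffer conjecture by Koukoulopoulos \& Maynard \cite{KM}, Fr\"uhwirth \& Hauke \cite{FH} showed that $|\cD_n^\times(\psi)|$ is governed by
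$$
\sum_{q=1}^\infty\Big(\frac{\varphi(q)}q\Big)^n\psi(q)\Big(\log\frac q{\varphi(q)\psi(q)}\Big)^{n-1}.
$$
Hauke-Treuer \& Ram\'irez \cite{HR} showed that $|\cS_n^\times(\psi)|$ is governed by \eqref{gal}, which removes monotonicity from Gallagher's theorem \cite{G62}. These results settle the two conjectures of \cite{BHV}. Tan \& Zhou \cite{TZ} have since obtained the inhomogeneous form of the result of \cite{HR}.

For Hausdorff measures the known laws require $\psi$ to be monotonic. In that case Beresnevich \& Velani \cite{BV15} and Hussain \& Simmons \cite{HS} showed that $\cH^s(\cS_n^\times(\psi))$, for $n-1<s<n$, is governed by
\begin{equation}\label{naive}
\sum_{q=1}^\infty q\,\big(\psi(q)/q\big)^{s-n+1}.
\end{equation}
More general $f$ are allowed in \cite{HS}, provided that they differ from $r^n$ by a power of $r$. He \cite{He} treated the other extreme, where $f(r)/r^n$ varies as slowly as a power of $\log r^{-1}$, again for monotonic $\psi$. For arbitrary $\psi$, Fr\"uhwirth \& Hauke found the Hausdorff dimension of both sets. They left open the problem of finding the correct thresholds for $\cH^f(\cS_n^\times(\psi))$ and $\cH^f(\cD_n^\times(\psi))$, see \cite[\S1.5]{FH}. This is the problem that we solve.

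\subsection{Statement of results}

Call $K\subset[0,\infty)^n$ \emph{solid} if it is a union of boxes $[\vv0,\vv b):=\prod_i[0,b_i)$. These are essentially the domains considered in \cite{G62}. Put $\delta_q(x):=\|qx\|/q$ and $\delta_q'(x):=\|qx\|'/q$, and let these functions act on vectors coordinatewise. For a sequence $\cK=(K_q)$ of solid sets, let
$$
\cS(\cK):=\{\vv x\in I^n:\delta_q(\vv x)\in K_q\text{ for i.m. }q\},\qquad
\cD(\cK):=\{\vv x\in I^n:\delta'_q(\vv x)\in K_q\text{ for i.m. }q\}.
$$
We recover $\cS_n^\times(\psi)$ and $\cD_n^\times(\psi)$ on taking
\begin{equation}\label{hyp}
K_q=\{\vv z\in[0,\infty)^n:z_1\cdots z_n<\psi(q)/q^n\}.
\end{equation}
Let $\sigma(t):=\Hc([0,t)\times I^{n-1})$ be the content of a slab of thickness $t$, and define
\begin{align*}
\Lambda_d&:=\varphi(d)\inf_{0\le t\le1}\Big\{\sigma(t)+\sum_{q:\,d\mid q}q^{n-1}\,\Hc\big(K_q\cap[t,1/q)^n\big)\Big\},\\
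\Lambda'_q&:=\varphi(q)^n\,\Hc\big(K_q\cap[0,1/\varphi(q))^n\big).
\end{align*}
The quantity $\Lambda_d$ reflects a choice of cover. Near a hyperplane $x_i=a/d$ we cover a slab once, on behalf of all multiples $q$ of $d$, and then we cover separately whatever protrudes from it.

\begin{theorem}\label{t1}
Let $n\ge1$, let $f$ be any dimension function and let $\cK$ be any sequence of solid sets. Then $\sum_d\Lambda_d$ governs $\cH^f(\cS(\cK))$ and $\sum_q\Lambda'_q$ governs $\cH^f(\cD(\cK))$.
\end{theorem}

In particular, the zero-one laws of \cite{BHV} extend to every Hausdorff measure. For the domains \eqref{hyp} the interesting functions $f$ lie between $r^{n-1}$ and $r^n$. Under the customary regularity conditions on such $f$, the series can be made explicit. For $n\ge2$ let
$$
\omega(x):=|\{\vv y\in I^{n-1}:y_1\cdots y_{n-1}<x\}|.
$$
Thus $\omega(x)=x\sum_{k=0}^{n-2}(\log x^{-1})^k/k!$ for $0<x<1$, and $\omega(x)=1$ for $x\ge1$.

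\begin{theorem}\label{t2}
Let $n\ge2$ and $\psi:\N\to[0,\infty)$. Let $f(r)=r^{n-1}F(r)$, where $F$ is a dimension function and $g(r):=F(r)/r$ is non-increasing. Then $\cH^f(\cS_n^\times(\psi))$ is governed by
$$
\Sigma_{\cS}(\psi,F):=\sum_{d=1}^\infty\varphi(d)\int_0^1\min\Big\{1,\sum_{q<1/t,\ d\mid q}\omega\Big(\frac{\psi(q)}{qt}\Big)\Big\}\,dF(t),
$$
and $\cH^f(\cD_n^\times(\psi))$ is governed by
$$
\Sigma_{\cD}(\psi,F):=\sum_{q=1}^\infty\varphi(q)\int_0^{1/\varphi(q)}\omega\Big(\frac{\psi(q)\varphi(q)^{n-1}}{q^nt}\Big)\,dF(t).
$$
\end{theorem}

The two ends of the range behave quite differently. Throughout, terms with $\psi(q)=0$ are taken to be zero.

\begin{corollary}\label{c1}
In Theorem~\ref{t2}, suppose that $\psi\le\frac12$ and that $g(r^2)\ll g(r)$ for $0<r\le1$. Then $\cH^f(\cS_n^\times(\psi))$ and $\cH^f(\cD_n^\times(\psi))$ are governed respectively by
$$
\sum_q\psi(q)\Big(\log\frac1{\psi(q)}\Big)^{n-1}g\Big(\frac{\psi(q)}q\Big)
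\quad\text{and}\quad
\sum_q\Big(\frac{\varphi(q)}q\Big)^n\psi(q)\Big(\log\frac q{\varphi(q)\psi(q)}\Big)^{n-1}g\Big(\frac{\psi(q)}q\Big).
$$
\end{corollary}

This covers $f(r)=r^n(\log r^{-1})^a$ for all $a\ge0$. The case $g\equiv1$ gives the theorems of \cite{HR} and \cite{FH}.

\begin{corollary}\label{c2}
Let $n\ge2$, $\psi:\N\to[0,\frac12]$ and $s=n-1+\alpha$ with $0<\alpha<1$. With the convention $\sup\emptyset=0$, put
$$
\Delta_d:=\sup\Big\{t>0:\sum_{q:\,d\mid q}\omega\Big(\frac{\psi(q)}{qt}\Big)\ge1\Big\},
\qquad\text{so that}\quad\Delta_d=\sum_{q:\,d\mid q}\frac{\psi(q)}q\quad\text{if }n=2.
$$
Then $\cH^s(\cS_n^\times(\psi))$ and $\cH^s(\cD_n^\times(\psi))$ are governed respectively by
$$
\sum_{d=1}^\infty\varphi(d)\,\Delta_d^\alpha\qquad\text{and}\qquad
\sum_{q=1}^\infty\varphi(q)\Big(\frac{\psi(q)\varphi(q)^{n-1}}{q^n}\Big)^\alpha.
$$
\end{corollary}

\begin{remark}\label{r1}
For every $n\ge2$ and every $s\in(n-1,n)$, the measure $\cH^s(\cS_n^\times(\psi))$ can be zero while \eqref{naive} diverges. So monotonicity cannot be removed from the theorem of \cite{BV15,HS}, although it can be removed from Gallagher's theorem. The measure can also be infinite while the Catlin-type series
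\begin{equation}\label{catlin}
\sum_{d=1}^\infty\varphi(d)\max_{q:\,d\mid q}\big(\psi(q)/q\big)^{\alpha}
\end{equation}
converges. Examples of both kinds are given in \S\ref{examples}.
\end{remark}

\begin{remark}
If $\psi$ is non-increasing, then so is $c_q:=\Hc(K_q\cap[0,1/q)^n)$ for the domains \eqref{hyp}. We have $\sum_d\Lambda_d\le\sum_qq^nc_q$ and $\Lambda_q'\ge\varphi(q)^nc_q$. By partial summation, $\sum_qq^nc_q$ therefore governs the measure of both sets. In the setting of Theorem~\ref{t2}, Lemma~\ref{content} below gives $q^nc_q\asymp q\int_0^{1/q}\omega(\psi(q)/(qt))\,dF(t)$. This includes functions such as $f(r)=r^n\exp\sqrt{\log r^{-1}}$, which fall between the classes treated in \cite{HS} and \cite{He}.
\end{remark}

The extension of Theorem~\ref{t2} to systems of linear forms is Theorem~\ref{t3} in \S\ref{forms}. We do not consider inhomogeneous approximation.

To prove Theorem~\ref{t1} we replace each $K_q$ by a larger solid set, its \emph{hull}, whose volume accounts for the content of $K_q$. If the hulls give a set of full Lebesgue measure, the transference principle of \S\ref{transfer} yields full $\cH^f$-measure. If they do not, the results of \S\ref{model} allow us to cover the original domains cheaply enough for the series to converge.

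\section{A Transference Principle}\label{transfer}

We first normalise $f$. If $\liminf_{r\to0}f(r)/r^n=0$, then $\cH^f$ and $\Hc$ vanish on $\R^n$ and there is nothing to prove. Otherwise
$$
f^*(r):=r^n\inf_{0<t\le r}f(t)/t^n=\inf_{0<\lambda\le1}f(\lambda r)/\lambda^n
$$
is a dimension function with $f^*\le f$, and $f^*(r)/r^n$ is non-increasing. A cube of side $r$ is covered by at most $(2r/t)^n$ cubes of side $t\le r$, so $\cH^{f^*}_\rho\le\cH^f_\rho\le2^n\cH^{f^*}_\rho$ for all $\rho$. We may therefore replace $f$ by a constant multiple of $f^*$, and assume from now on that
\begin{equation}\label{norm}
f(r)=r^ng(r),\quad\text{where $g$ is non-increasing and $g\ge1$ on $(0,1]$.}
\end{equation}
Then $\Hc(Q)\ge|Q|$ for cubes $Q$ of side at most $1$, and $\cH^f(I^n)\le g(0+)$. We shall also use the standard fact that $\sum_j\Hc(E_j)<\infty$ implies $\cH^f(\limsup E_j)=0$. Implied constants depend only on $n$ unless otherwise indicated, and $B(\vv x,r)$ is the open ball in the supremum norm.

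The next lemma is a variant of the Mass Transference Principle of \cite{BV06}, in the `balls to open sets' form developed by Koivusalo \& Rams \cite{KR}, Zhong \cite{Zh} and Eriksson-Bique \cite{EB}. We include a short proof of the version we need.

\begin{lemma}\label{mtp}
Let $U_1,U_2,\dots$ be open subsets of $\R^n$. Suppose that for each $k$ and almost every $\vv x\in I^n$,
\begin{equation}\label{dens}
\limsup_{r\to0}r^{-n}\Hc(U_k\cap B(\vv x,r))>0.
\end{equation}
Then $E:=I^n\cap\bigcap_kU_k$ satisfies $\cH^f(E)=\cH^f(I^n)$.
\end{lemma}

\begin{proof}
Suppose that $E$ is covered by open cubes $C_j$ of sides $r_j\le\rho\le1$ with $\sum f(r_j)<\infty$, and let $O$ be their union. It is enough to show that $|I^n\setminus O|=0$. Indeed, then $\sum f(r_j)\ge g(\rho)\sum r_j^n\ge g(\rho)$, and we let $\rho\to0$.

Call a closed cube $B\subset I^n$ \emph{free} if $|B\setminus O|>0$. We claim that if $B$ is free, then $B\cap U_k$ contains a free cube for each $k$. Given the claim, if $I^n$ were free we would obtain nested free cubes $B_k\subset U_k$. The non-empty compact sets $B_k\setminus O$ would have a common point, and it would lie in $E\setminus O$, which is impossible.

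Suppose that the claim fails for $B$ and $k$. The function $h:=\sum_jg(r_j)\mathbf 1_{C_j}$ is integrable and vanishes off $O$. By the Lebesgue differentiation theorem, there is an interior point $\vv x$ of $B$ which satisfies \eqref{dens} and
$$
J(r):=\int_{B(\vv x,2r)}h=o(r^n)\qquad(r\to0).
$$
Let $r$ be small. A cube $C_j$ which meets $B(\vv x,r)$ has $r_j\le r$, since otherwise $J(r)\ge r^n$. Such cubes therefore lie in $B(\vv x,2r)$, and the sum of $f(r_j)$ over them is at most $J(r)$.

The open set $V:=U_k\cap B(\vv x,r)$ contains no free cube, so $|V\setminus O|=0$. Partition $V$ into countably many half-open cubes, and let $Q$ be one of them, of side $\ell$. If $Q$ meets some $C_j$ with $r_j\ge\ell$, then $Q$ lies in the concentric cube $3C_j$. If not, then $h\ge g(\ell)$ almost everywhere on $Q$, and so $f(\ell)\le\int_Qh$. Since $f(3r_j)\le3^nf(r_j)$, we get $\Hc(V)\le(3^n+1)J(r)=o(r^n)$. This contradicts \eqref{dens}.
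\end{proof}

\section{An Independent Model}\label{model}

We use two arithmetic results. The first is due to Koukoulopoulos \& Maynard \cite[Theorem~1]{KM} and the second to Dyer \& Harman \cite{DH}.

\begin{thmKM}
If $\rho_q\ge0$ and $\sum_q\varphi(q)\rho_q=\infty$, then for almost every $x\in I$ we have $\delta_q'(x)<\rho_q$ for infinitely many $q$.
\end{thmKM}

\begin{thmDH}
For every $\ve>0$ and every finite $A\subset\N$,
$$\sum_{q,q'\in A}\frac{(q,q')}{\sqrt{qq'}}\ll_\ve(\#A)^{1+\ve}.$$
\end{thmDH}

Let $T_{d,i}$ ($d\in\N$, $1\le i\le n$) be independent positive random variables with $\PP(T_{d,i}>u)=e^{-\varphi(d)u}$. Put $Z_{q,i}:=\min_{d\mid q}T_{d,i}$, and write $\vv T_q=(T_{q,i})_i$ and $\vv Z_q=(Z_{q,i})_i$. We regard $T_{d,i}$ as a model for $\delta_d'(x_i)$. Since $\delta_q=\min_{d\mid q}\delta_d'$, the variable $Z_{q,i}$ then models $\delta_q(x_i)$. The following lemma is proved fiber by fiber, in the spirit of \cite{BHV} and \cite{FH}.

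\begin{lemma}\label{compare}
Let the sets $K_q\subset[0,1)^n$ be solid. Then $|\cD(\cK)|=\PP(\vv T_q\in K_q\text{ for i.m. }q)$. If $K_q\subset[0,1/q)^n$ for all $q$, then also $|\cS(\cK)|=\PP(\vv Z_q\in K_q\text{ for i.m. }q)\in\{0,1\}$.
\end{lemma}

\begin{proof}
First let $n=1$, so that $K_q=[0,\rho_q)$. By Theorem~KM and the Borel-Cantelli lemmas, both sides of the first identity are $0$ or $1$ according as $\sum\varphi(q)\rho_q$ converges or diverges. Now suppose that $\rho_q\le1/q$, and put $\rho_d^*:=\max_{q:\,d\mid q}\rho_q$. As $\rho_q\to0$, any positive numbers $\xi_d$ satisfy
$$
\min_{d\mid q}\xi_d<\rho_q\text{ for i.m. }q\quad\Longleftrightarrow\quad\xi_d<\rho_d^*\text{ for i.m. }d.
$$
Taking $\xi_d=T_{d,1}$, and $\xi_d=\delta'_d(x)$ with $x$ irrational, reduces the second identity to the first.

For general $n$, replace the $n$ coordinates by their models one at a time. When all coordinates but one are fixed, the fibers of the sets $K_q$ are intervals $[0,\rho_q)$. By Fubini's theorem and the case $n=1$, no replacement changes the probability.

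Finally, since $K_q\subset[0,1/q)^n$, the event that $\vv Z_q\in K_q$ infinitely often is unaffected by altering finitely many $T_{d,i}$. Kolmogorov's zero-one law therefore applies to it.
\end{proof}

The use of Theorem~DH to exploit a power saving, as in the next lemma, follows \cite{HR}; see also \cite[Lemma~4.2]{TZ}.

\begin{lemma}\label{gcd}
Let $\nu$ be a finite Borel measure on $(0,1)$ and let $k_q:(0,1)\to[0,1]$ be Borel functions with $k_q(u)=0$ for $u\ge1/q$. Put $m_q:=q\int k_q\,d\nu$ and $G_d:=\sum_{q:\,d\mid q}k_q$. Suppose that $k_q\le Cm_q^\eta$ for all $q$, where $C>0$ and $0<\eta\le1$.
\begin{enumerate}
\item[{\rm(i)}] If $\sum_qm_q\le1$, then $\sum_d\varphi(d)\int G_d^2\,d\nu\ll_{C,\eta}1$.
\item[{\rm(ii)}] If $\sum_d\varphi(d)\int\min\{1,G_d\}\,d\nu<\infty$, then $\sum_qm_q<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $j\ge0$ let $A_j:=\{q:2^{-j-1}<m_q\le2^{-j}\}$. Then $\#A_j\le2^{j+1}$, and $q\int k_q^2\,d\nu\le C2^{-j(1+\eta)}$ for $q\in A_j$. By the Cauchy-Schwarz inequality and Theorem~DH with $\ve=\eta/2$,
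$$
\sum_d\varphi(d)\int\Big(\sum_{q\in A_j,\ d\mid q}k_q\Big)^2d\nu
=\sum_{q,q'\in A_j}(q,q')\int k_qk_{q'}\,d\nu\ll_{C,\eta}2^{-j\eta/2}.
$$
Now sum over $j$ using Minkowski's inequality.

(ii) Suppose that $\sum m_q=\infty$. Given $N$, choose $\lambda_q\in[0,1]$, zero for $q\le N$, with $\sum\lambda_qm_q=1$. The functions $\lambda_qk_q$ satisfy the hypotheses of (i). Let $\tilde G_d$ be the corresponding sums, so that $\sum\varphi(d)\int\tilde G_d\,d\nu=1$. Since $x^2\le\min\{1,x\}(x+x^2)$ for $x\ge0$, the Cauchy-Schwarz inequality and (i) give
$$
\sum_d\varphi(d)\int\min\{1,\tilde G_d\}\,d\nu\gg_{C,\eta}1.
$$
However, $\tilde G_d\le G_d$ and $\tilde G_d(u)=0$ for $u\ge1/N$. By dominated convergence the left hand side tends to $0$ as $N\to\infty$, a contradiction.
\end{proof}

Call a solid set \emph{$i$-thin} if it is a union of boxes $[\vv0,\vv b)$ with $b_i=\min_jb_j$. Integrals over a section $\{z_j=u\}$, and its measure, are understood to be $(n-1)$-dimensional. In dimension zero we use counting measure.

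\begin{lemma}\label{thin}
Let $P\subset[0,1/q)^n$ be $i$-thin, let $j\ne i$ and let $w:[0,1)\to[0,1]$ be a Borel function. Then for every $u$,
$$
q^{n-1}\int_{P\cap\{z_j=u\}}w(z_i)\ \le\ \Big(2q^n\int_Pw(z_i)\,d\vv z\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $A(a)$ be $q^{n-2}w(a)$ times the $(n-2)$-dimensional measure of $P\cap\{z_i=a,\,z_j=0\}$. Then $0\le A\le1$, and the left hand side is at most $q\int A$ because $P$ is solid. As $P$ is $i$-thin, a point of $P$ with $z_i=a$ stays in $P$ when $z_j$ is given any value in $[0,a]$. Hence
$$
q^n\int_Pw(z_i)\,d\vv z\ge q^2\int aA(a)\,da\ge\frac{q^2}2\Big(\int A\Big)^2,
$$
where the last step uses $0\le A\le1$.
\end{proof}

We can now prove the Lebesgue statement that we need. The coprimality condition in its proof is the one used in \cite{HR}, which goes back to Gallagher \cite{G65} when $n=2$. Truncations like the weight $w$ below are familiar from the theory of $U$-statistics, see \cite{LZ}.

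\begin{proposition}\label{leb}
Fix $i$ and let $\mathcal P=(P_q)$ be a sequence of $i$-thin sets with $P_q\subset[0,1/q)^n$. Put $h_q(u):=q^{n-1}|P_q\cap\{z_i=u\}|$ and $H_d:=\sum_{q:\,d\mid q}h_q$. Then
$$
|\cS(\mathcal P)|=1\qquad\text{if}\qquad\sum_d\varphi(d)\int_0^1\min\{1,H_d(u)\}\,du=\infty.
$$
\end{proposition}

\begin{proof}
We may take $i=1$. Fix $N\in\N$. By the divergence hypothesis there are $\ve,\lambda\in(0,1]$ such that the weight
$$
w(d,u):=\frac{\lambda}{\max\{1,H_d(u)\}}\quad\text{if $d>N$ and $u>\ve$},\qquad w(d,u):=0\quad\text{otherwise},
$$
satisfies $\sum_d\varphi(d)\int w(d,u)H_d(u)\,du=1$. Note that $w(d,u)\le w(d',u)$ whenever $d\mid d'$. Put
$$
w_q(u):=\frac1q\sum_{d\mid q}\varphi(d)w(d,u),\qquad m_q:=q^n\int_{P_q}w_q(z_1)\,d\vv z,
$$
so that $\sum_qm_q=1$. Let $d_{q,j}$ be the divisor of $q$, almost surely unique, at which the minimum defining $Z_{q,j}$ is attained. Define $Y_q:=w(d_{q,1},Z_{q,1})$ if $\vv Z_q\in P_q$ and the $n$ integers $q/d_{q,j}$ are pairwise coprime. Otherwise put $Y_q:=0$. Only $N<q<1/\ve$ can contribute to $Y:=\sum_qY_q$.

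\medskip\noindent\emph{The first moment.} The pairs $(d_{q,j},Z_{q,j})$, $1\le j\le n$, are independent with law $\varphi(d)e^{-qu}\,du$. Thus the $d_{q,j}$ are independent of $\vv Z_q$, and $\PP(d_{q,j}=d)=\varphi(d)/q$. It follows that their $p$-adic valuations are independent as $p$ and $j$ vary, and that each prime $p\mid q$ divides $q/d_{q,j}$ with probability $1/p$. The coprimality condition therefore has probability
$$
\prod_{p\mid q}\Big(1-\frac1p\Big)^{n-1}\Big(1+\frac{n-1}p\Big)\gg1.
$$
For fixed $u$, both its indicator and $w(d_{q,1},u)$ are non-decreasing functions of the valuations. By the Harris-FKG inequality \cite{FKG}, non-decreasing functions of independent variables are non-negatively correlated. The density of $\vv Z_q$ on $P_q$ lies between $e^{-n}q^n$ and $q^n$. Hence $m_q\ll\E Y_q\le m_q$, and $\E Y\gg1$.

\medskip\noindent\emph{The second moment.} As $Y_q\le1$, we have $\sum_q\E Y_q^2\le1$. Let $q\ne q'$. If $Y_q\ne0$, then $q$ is the least common multiple of any two of the $d_{q,j}$. So if $Y_qY_{q'}\ne0$, the tuples $(d_{q,j})_j$ and $(d_{q',j})_j$ agree in at most one place. Sum over all pairs of tuples of divisors with this property, and bound the density of each $T_{d,j}$ by $\varphi(d)$. This gives
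$$
\E Y_qY_{q'}\le m_qm_{q'}+\sum_{d\mid(q,q')}\varphi(d)\int\Big(w(d,u)^2h_q(u)h_{q'}(u)+\sum_{j=2}^nk_{q,j}(u)k_{q',j}(u)\Big)du,
$$
where $k_{q,j}(u):=q^{n-1}\int_{P_q\cap\{z_j=u\}}w_q(z_1)$. The terms correspond to tuples which agree nowhere, in the first place, and in the $j$th place.

Now sum over $q$ and $q'$. The terms $m_qm_{q'}$ contribute at most $1$. The next terms contribute at most $\sum_d\varphi(d)\int(wH_d)^2\le1$, because $wH_d\le1$. Finally, $q\int k_{q,j}=m_q$, and $k_{q,j}\le(2m_q)^{1/2}$ by Lemma~\ref{thin}. So the remaining terms contribute $O(1)$ by Lemma~\ref{gcd}(i). Hence $\E Y^2\ll1$.

\medskip
It follows that $\PP(\vv Z_q\in P_q\text{ for some }q>N)\ge(\E Y)^2/\E Y^2\gg1$, uniformly in $N$. Lemma~\ref{compare} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{proof1}

Since $\delta_q\le1/(2q)$, we assume that $K_q\subset[0,1/q)^n$ whenever we deal with $\cS(\cK)$.

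\subsection{The convergence case}\label{conv}

We begin with $\cD(\cK)$. Cut $I$ into $O(\varphi(q))$ intervals of length less than $1/\varphi(q)$, on each of which $\delta'_q$ is linear with slope $\pm1$. As $K_q$ is solid, the part of $\{\vv x:\delta'_q(\vv x)\in K_q\}$ inside a product of $n$ such intervals is isometric to a subset of $K_q\cap[0,1/\varphi(q))^n$. Thus $\Hc(\{\vv x\in I^n:\delta_q'(\vv x)\in K_q\})\ll\Lambda_q'$, and the assertion follows.

Now suppose that $\sum\Lambda_d<\infty$. Choose $t_d\in[0,1]$ with
\begin{equation}\label{cover}
\sum_d\varphi(d)\Big(\sigma(t_d)+\sum_{q:\,d\mid q}q^{n-1}\Hc\big(K_q\cap[t_d,1/q)^n\big)\Big)<\infty.
\end{equation}
Let $V_d$ be the set of $\vv x\in I^n$ for which there are an index $i$ and a reduced fraction $a/d\in I$ such that either $|x_i-a/d|<t_d$, or some multiple $q$ of $d$ satisfies
$$
\delta_q(x_i)=|x_i-a/d|\qquad\text{and}\qquad\delta_q(\vv x)\in K_q\cap[t_d,1/q)^n.
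$$
Up to a constant factor, $\Hc(V_d)$ is at most the $d$th term of \eqref{cover}. So $\cH^f(\limsup V_d)=0$.

If $\delta_q(\vv x)\in K_q$, choose $i$ to minimise $\delta_q(x_i)$, and write a point of $q^{-1}\Z$ nearest to $x_i$ as $a/d$ in lowest terms. Then $\vv x\in V_d$. If all coordinates of $\vv x$ are irrational, then $d\to\infty$ with $q$. Hence $\cS(\cK)$ lies in the union of $\limsup V_d$ and countably many hyperplanes $x_i=a/d$. This finishes the proof if $\Hc(\{0\}\times I^{n-1})=0$.

Otherwise $\inf_{t>0}\sigma(t)>0$, and so $t_d=0$ for all large $d$. Since $\sum_{d\mid q}\varphi(d)=q$, \eqref{cover} then gives $\sum_qq^n\Hc(K_q)<\infty$. This implies directly that $\cH^f(\cS(\cK))=0$.

\subsection{The hull of a solid set}

Let $0<\ell\le1$ and let $K\subset[0,\ell)^n$ be solid. A \emph{dyadic cube} of side $r=2^{-k}\ell$ and index $\vv a\in\{0,\dots,2^k-1\}^n$ is the set $Q=r(\vv a+[0,1)^n)$. Let $Q^-$ be the cube of the same side with index $(\max\{a_i-1,0\})_i$. We call $Q$ \emph{dense} if
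$$
\Hc(K\cap Q^-)\ge|Q|.
$$
The \emph{hull} $\widehat K$ is the union of all dense cubes. It is the disjoint union of the maximal ones.

Since $K$ is solid, $\Hc(K\cap Q)$ is non-increasing in each $a_i$. So if $Q$ is dense, the whole box $\prod_i[0,r(a_i+1))$ lies in $\widehat K$. In particular, $\widehat K$ is solid. Any cube with $Q^-\subset K$ is dense, and therefore $K\subset\widehat K$.

\begin{lemma}\label{hull}
Suppose that $[0,\ell)^n$ is not dense, and let $Q$ be a maximal dense cube, of side $r$.
\begin{enumerate}
\item[{\rm(i)}] $\Hc(K\cap Q)\le2^n|Q|$. Consequently $\Hc(K)\le2^n|\widehat K|$.
\item[{\rm(ii)}] Let $\vv z\in K\cap Q$ have smallest coordinate $z_i$. Then $z_i<2r$. Moreover, either $z_j<2r$ for some $j\ne i$, or $\sigma(z_i)\le2^nr$.
\end{enumerate}
\end{lemma}

\begin{proof}
The parent $R$ of $Q$ is not dense, so
\begin{equation}\label{parent}
\Hc(K\cap R)\le\Hc(K\cap R^-)<(2r)^n.
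\end{equation}
This gives (i). If $z_j\ge2r$, then the $j$th side of $R^-$ lies in $[0,z_j]$. If this held for every $j$, then $R^-\subset K$ and $R$ would be dense. Thus $z_i<2r$. If it holds for every $j\ne i$, then $K\cap R^-$ contains the product of $[0,z_i)$ with an $(n-1)$-dimensional cube of side $2r$. At most $r^{1-n}$ copies of this product cover a slab of thickness $z_i$, so \eqref{parent} gives $\sigma(z_i)\le2^nr$.
\end{proof}

Write $\widehat\cK=(\widehat K_q)$. The hulls are formed with $\ell=1/q$ in the case of $\cS(\cK)$. In the case of $\cD(\cK)$ we take $\ell=1/\varphi(q)$, having first replaced $K_q$ by $K_q\cap[0,\ell)^n$. This replacement leaves $\Lambda_q'$ unchanged and can only shrink $\cD(\cK)$.

\begin{lemma}\label{lift}
If $|\cS(\widehat\cK)|=1$, then $\cH^f(\cS(\cK))=\cH^f(I^n)$. The same is true with $\cD$ in place of $\cS$.
\end{lemma}

\begin{proof}
The set $E_q:=\{\vv y\in\R^n:\delta_q(\vv y)\in K_q\}$ is open. Suppose that $\delta_q(\vv x)$ lies in a dense cube $Q$ for $K_q$, of side $r$. Write $x_i=p_i/q\pm\delta_q(x_i)$ with $p_i\in\Z$. With the same signs, the isometry $\vv z\mapsto(p_i/q\pm z_i)_i$ maps $K_q$ into $E_q$, because $K_q$ is solid. It also maps $Q^-$ into $B(\vv x,2r)$. Therefore
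\begin{equation}\label{local}
\Hc(E_q\cap B(\vv x,2r))\ge r^n.
\end{equation}
As $r\le\ell\to0$ when $q\to\infty$, Lemma~\ref{mtp} applies to $U_k:=\bigcup_{q\ge k}E_q$. For $\cD$, use $\delta_q'$ and numerators $p_i$ coprime to $q$.
\end{proof}

\subsection{The divergence case}

Suppose that $\sum\Lambda'_q=\infty$. Then $\sum\varphi(q)^n|\widehat K_q|=\infty$. This is clear if $[0,1/\varphi(q))^n$ is dense for infinitely many $q$, and otherwise it follows from Lemma~\ref{hull}(i). The events $\vv T_q\in\widehat K_q$ are independent and have probability at least $e^{-n}\varphi(q)^n|\widehat K_q|$. So almost surely infinitely many of them occur. Lemmas~\ref{compare} and \ref{lift} now give $\cH^f(\cD(\cK))=\cH^f(I^n)$.

\medskip
For $\cS(\cK)$, in view of Lemma~\ref{lift}, it is enough to assume that $|\cS(\widehat\cK)|<1$ and deduce that $\sum\Lambda_d<\infty$. Under this assumption $[0,1/q)^n$ is dense for only finitely many $q$. We replace those $K_q$ by the empty set. This affects only finitely many $\Lambda_d$, each of which is at most $\varphi(d)\sigma(1)$.

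\medskip\noindent\emph{Step 1: two convergent series.} Let $P_{q,i}$ be the union of the boxes $[\vv0,\vv b)\subset\widehat K_q$ with $b_i=\min_lb_l$. For $j\ne i$, let $P_{q,i,j}\subset P_{q,i}$ be the union of those with $b_i=b_j=\min_lb_l$. Put
$$
h_{q,i}(u):=q^{n-1}|P_{q,i}\cap\{z_i=u\}|,\qquad H_d:=\sum_{i=1}^n\sum_{q:\,d\mid q}h_{q,i},\qquad\mu_d:=\int_0^1\min\{1,H_d\}\,du.
$$
Proposition~\ref{leb}, applied for each $i$, shows that
\begin{equation}\label{s1}
\sum_d\varphi(d)\mu_d<\infty.
\end{equation}
The function $k_q(u):=q^{n-1}|P_{q,i,j}\cap\{z_i=u\}|$ is at most $h_{q,i}(u)$. Since $P_{q,i,j}$ is $j$-thin, Lemma~\ref{thin} shows that it is also at most $(2q^n|P_{q,i,j}|)^{1/2}$. By \eqref{s1} and Lemma~\ref{gcd}(ii),
\begin{equation}\label{s2}
\sum_qq^n|P_{q,i,j}|<\infty\qquad(i\ne j).
\end{equation}
Note also that $H_d$ is non-increasing, so $H_d(u)<1$ for $u>\mu_d$. Therefore
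\begin{equation}\label{s3}
\int_{\mu_d}^1H_d(u)\,du\le\mu_d.
\end{equation}

\noindent\emph{Step 2: the choice of slab.} Let
$$t_d:=\sup\{t\in[0,1]:\sigma(t)\le2^{n+2}\mu_d\}.$$
Then $\sigma(t_d)\le2\sigma(t_d/2)\ll\mu_d$. Let $d\mid q$, and let $Q$ be a maximal dense cube for $K_q$ which meets $K_q\cap[t_d,1/q)^n$. Let $r$ be its side and $\vv a$ its index. On increasing the coordinates of a common point slightly, we find $\vv z\in K_q\cap Q$ whose smallest coordinate exceeds $t_d$. By Lemma~\ref{hull}(ii), one of the following holds:
\begin{enumerate}
\item[(a)] $a_i\le1$ and $a_j\le1$ for some $i\ne j$;
\item[(b)] $a_i\le1$ for some $i$, and $r>4\mu_d$.
\end{enumerate}

\noindent\emph{Step 3: the volume of these cubes.} Recall that $\prod_l[0,r(a_l+1))\subset\widehat K_q$. In case (a), halving the $i$th and $j$th coordinates therefore maps $Q$ into $P_{q,i,j}$. The cubes are disjoint, so for fixed $i,j$ their total volume is at most $4|P_{q,i,j}|$.

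In case (b), the set $Q\cap\{z_i\ge r/2\}$ has volume at least $|Q|/2$. Halving the $i$th coordinate maps it into $P_{q,i}\cap\{z_i>\mu_d\}$. So for fixed $i$ these cubes have total volume at most $4q^{1-n}\int_{\mu_d}^1h_{q,i}$.

By Lemma~\ref{hull}(i), we conclude that
$$
q^{n-1}\Hc\big(K_q\cap[t_d,1/q)^n\big)\ll\sum_{i\ne j}q^{n-1}|P_{q,i,j}|+\sum_i\int_{\mu_d}^1h_{q,i}(u)\,du.
$$
Sum over the multiples $q$ of $d$ and use \eqref{s3}. Then multiply by $\varphi(d)$ and sum over $d$. This gives
$$
\sum_d\Lambda_d\ll\sum_d\varphi(d)\mu_d+\sum_{i\ne j}\sum_qq^n|P_{q,i,j}|,
$$
which is finite by \eqref{s1} and \eqref{s2}. The proof of Theorem~\ref{t1} is complete.

\section{Proof of Theorem~\ref{t2}}\label{proof2}

After multiplying $F$ by a constant we may assume \eqref{norm}. Since $g$ is non-increasing, $F$ is subadditive and $F(b)-F(a)\le g(a)(b-a)$ for $0<a<b$. Since $F$ is non-decreasing, $g(r/2)\le2g(r)$. If $k\ge0$ is non-increasing and vanishes beyond $\tau$, then its level sets are initial segments of $(0,\tau]$, and hence
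\begin{equation}\label{layer}
\int k\,dF\ge g(\tau)\int k(t)\,dt.
\end{equation}
The measure $\nu:=dF(z_1)\,dz_2\cdots dz_n$ on $[0,\infty)^n$ gives mass at most $f(r)$ to any cube of side $r$. Thus $\Hc\ge\nu$. Together with the cover of a slab by cubes of side $t$, this shows that $\sigma(t)\asymp F(t)$.

The function $\omega$ is concave. Its explicit formula shows that, for $0<x,y\le1$,
\begin{equation}\label{om1}
\omega(x)\asymp x\big(\log(e/x)\big)^{n-2},\qquad\omega(x)-\omega(x/2)\gg\omega(x),\qquad\omega(xy)\ll\omega(x)\omega(y).
\end{equation}
Furthermore, for $0<\ve\le1$,
\begin{equation}\label{om2}
\int_0^1\omega(\ve/a)\,da\ \asymp\ \int_0^{\sqrt\ve/2}\min\{\omega(\ve/a),\ve^{1/4}\}\,da\ \asymp\ \ve\big(\log(e/\ve)\big)^{n-1}.
\end{equation}
Indeed, the first integral is the volume of $\{\vv y\in I^n:y_1\cdots y_n<\ve\}$. For the lower bound on the second we may assume that $\ve$ is small. Its integrand is then $\gg(\ve/a)(\log\ve^{-1})^{n-2}$ in the range $\ve^{2/3}<a<\sqrt\ve/2$, and this range suffices.

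\begin{lemma}\label{content}
Let $K=\{\vv z\in[0,\ell)^n:z_1\cdots z_n<\ve\ell^n\}$. Put $\kappa(u):=\omega(\ve\ell/u)$ for $0<u<\ell$, and $\kappa(u):=0$ for $u\ge\ell$. Then for $t\ge0$,
$$
\Hc(K\cap[t,\ell)^n)\ll\ell^{n-1}\int_0^\ell\kappa(\max\{u,t\})\,dF(u).
$$
Moreover, $\Hc(K)\asymp\ell^{n-1}\int_0^\ell\kappa\,dF$.
\end{lemma}

\begin{proof}
As $\nu(K)=\ell^{n-1}\int\kappa\,dF$, the second assertion follows from the first. The coordinate hyperplanes have content zero, since $F(0)=0$. By symmetry it suffices to cover the points $\vv z\in K\cap[t,\ell)^n$ with $0<z_1=\min_jz_j$.

To such a point attach the dyadic cube $R\subset[0,\ell)^{n-1}$ which contains $(z_2,\dots,z_n)$ and whose side satisfies $r\le z_1<2r$. Every $\vv y=(y_2,\dots,y_n)\in R$ has $y_j\le2z_j$ for all $j$, and so
$$
W(\vv y):=\min\Big\{\ell,\frac{2^{n-1}\ve\ell^n}{y_2\cdots y_n}\Big\}>z_1\ge\max\{r,t\}.
$$
The maximal cubes among the $R$ are disjoint, and the corresponding sets $[0,2r)\times R$ cover the points in question. Their total content is at most
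$$
2\sum_R|R|F(r)\le2\int_{\{W>t\}}F(W(\vv y))\,d\vv y=2\int_0^\ell\big|\{W>\max\{u,t\}\}\big|\,dF(u),
$$
where $\vv y$ ranges over $[0,\ell)^{n-1}$. By the concavity of $\omega$ we have $|\{W>u\}|\le2^{n-1}\ell^{n-1}\kappa(u)$.
\end{proof}

Let $K_q$ be given by \eqref{hyp}. Lemma~\ref{content}, with $\ell=1/\varphi(q)$ and $\ve=\psi(q)(\varphi(q)/q)^n$, shows that $\sum\Lambda_q'\asymp\Sigma_\cD(\psi,F)$. This proves Theorem~\ref{t2} for $\cD_n^\times(\psi)$.

For $\cS_n^\times(\psi)$ we may assume that $\psi\le1$, since replacing $\psi$ by $\min\{\psi,1\}$ changes neither the set nor the series. Let $\kappa_q$ be the function of Lemma~\ref{content} for $\ell=1/q$ and $\ve=\psi(q)$. Put $\Omega_d:=\sum_{q:\,d\mid q}\kappa_q$, so that
$$
\Sigma_\cS(\psi,F)=\sum_d\varphi(d)\int_0^1\min\{1,\Omega_d\}\,dF.
$$
The function $\Omega_d$ is non-increasing and right-continuous, and $\Omega_d(1)=0$. Take $t=\inf\{u>0:\Omega_d(u)\le1\}$ in the definition of $\Lambda_d$. Then Lemma~\ref{content} gives
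$$
\Lambda_d\ll\varphi(d)\Big(F(t)+\int_t^1\Omega_d\,dF\Big)=\varphi(d)\int_0^1\min\{1,\Omega_d\}\,dF.
$$
So the convergence of $\Sigma_\cS(\psi,F)$ implies that of $\sum\Lambda_d$.

Conversely, suppose that $\sum\Lambda_d<\infty$. Put $\tau_q:=\sqrt{\psi(q)}/(2q)$. Let $\kappa_q^\flat:=\kappa_q\mathbf 1_{(0,\tau_q)}$ and $\Omega_d^\flat:=\sum_{q:\,d\mid q}\kappa_q^\flat$. Let $0\le t<u<\tau_q$, and write $a=qu$ and $x=\psi(q)/a$, so that $a\le\frac12\min\{x,1\}$. After dilation by $q$, the section of $K_q\cap[t,1/q)^n$ at $z_1=u$ contains every point of $[0,1)^{n-1}$ whose coordinates have product in $[a,x)$. By \eqref{om1}, these points form a set of measure $\omega(x)-\omega(a)\gg\kappa_q(u)$. Since $\Hc\ge\nu$, we obtain
\begin{equation}\label{flat}
\Lambda_d\gg\varphi(d)\inf_{0\le t\le1}\Big\{F(t)+\int_t^1\Omega_d^\flat\,dF\Big\}\ge\varphi(d)\int_0^1\min\{1,\Omega_d^\flat\}\,dF.
\end{equation}

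It remains to restore the ranges $u\ge\tau_q$. Let $k_q:=\min\{\kappa_q^\flat,\psi(q)^{1/4}\}$. By \eqref{layer} and \eqref{om2},
$$
m_q:=q\int k_q\,dF\gg g(\tau_q)\,\psi(q)\Big(\log\frac e{\psi(q)}\Big)^{n-1}\ge\psi(q).
$$
In particular $k_q\ll m_q^{1/4}$. By \eqref{flat} and Lemma~\ref{gcd}(ii), applied with the measure $dF$,
\begin{equation}\label{star}
\sum_qg(\tau_q)\,\psi(q)\Big(\log\frac e{\psi(q)}\Big)^{n-1}<\infty.
\end{equation}
On the other hand,
$$
\sum_d\varphi(d)\int_0^1(\Omega_d-\Omega_d^\flat)\,dF=\sum_qq\int_{\tau_q}^{1/q}\kappa_q\,dF\le\sum_qg(\tau_q)\int_0^1\omega(\psi(q)/a)\,da.
$$
This is finite by \eqref{om2} and \eqref{star}. Together with \eqref{flat} it shows that $\Sigma_\cS(\psi,F)<\infty$. Theorem~\ref{t2} now follows from Theorem~\ref{t1}. We record that $\Sigma_\cS(\psi,F)<\infty$ implies \eqref{star}.

\subsection{Proof of the corollaries}

Here and in \S\ref{examples}, implied constants may also depend on $f$.

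\medskip\noindent\emph{Proof of Corollary~\ref{c1}.} Let $\kappa$ be as in Lemma~\ref{content}, with $0<\ve,\ell\le1$. We have $\kappa=1$ on $(0,\ve\ell)$, and $dF\le g(\ve\ell)\,dt$ beyond this interval. Combining this with \eqref{layer} and \eqref{om2} gives
$$
g(\sqrt\ve\,\ell)\,\ve\big(\log(e/\ve)\big)^{n-1}\ll\frac1\ell\int\kappa\,dF\ll g(\ve\ell)\,\ve\big(\log(e/\ve)\big)^{n-1}.
$$
The two bounds are comparable, because $g(\ve\ell)\le g(\ve\ell^2)\ll g(\sqrt\ve\,\ell)$.

Take $\ell=1/q$ and $\ve=\psi(q)$. Since $\Sigma_\cS(\psi,F)\le\sum_qq\int\kappa_q\,dF$, the convergence of the first series in the corollary implies that of $\Sigma_\cS(\psi,F)$. The converse follows from \eqref{star}.

Now take $\ell=1/\varphi(q)$ and $\ve=\psi(q)(\varphi(q)/q)^n$. Then $(\psi(q)/q)^n\le\ve\ell\le\psi(q)/q$, so $g(\ve\ell)\asymp g(\psi(q)/q)$. Also $\log(e/\ve)\asymp\log\frac q{\varphi(q)\psi(q)}$. Thus the second series is comparable to $\Sigma_\cD(\psi,F)$ term by term. \qed

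\medskip\noindent\emph{Proof of Corollary~\ref{c2}.} Here $F(t)=t^\alpha$, and $\int_0^\infty\omega(1/t)\,dF(t)<\infty$ because $\alpha<1$. Hence $\int_0^\ell\omega(\delta/t)\,dF(t)\asymp\delta^\alpha$ for $0\le\delta\le\ell$, which gives the assertion for $\cD_n^\times(\psi)$.

Let $\Omega_d^*(t):=\sum_{q:\,d\mid q}\omega(\psi(q)/(qt))$, with no restriction on the size of $q$. We have $\Omega_d^*\ge1$ on $(0,\Delta_d)$. If $0<\Delta_d<\infty$, then $\Omega^*_d(2\Delta_d)<1$, and \eqref{om1} gives $\Omega_d^*(t)\ll\omega(2\Delta_d/t)$ for $t\ge2\Delta_d$. If $\Delta_d=0$, then $\Omega_d^*=0$. So in all cases
$$
\int_0^\infty\min\{1,\Omega_d^*\}\,dF\asymp\Delta_d^\alpha.
$$
As $\Omega_d\le\Omega_d^*$, the convergence of $\sum\varphi(d)\Delta_d^\alpha$ implies that of $\Sigma_\cS(\psi,F)$. For the converse, note that
$$
\sum_d\varphi(d)\int_0^\infty(\Omega_d^*-\Omega_d)\,dF=\sum_qq^{1-\alpha}\int_1^\infty\omega(\psi(q)/a)\,dF(a)\ll\sum_qg(1/q)\,\omega(\psi(q)).
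$$
If $\Sigma_\cS(\psi,F)$ converges, then the last sum is finite by \eqref{star}. \qed

\subsection{Two examples}\label{examples}

We justify Remark~\ref{r1} by adapting the construction of Duffin \& Schaeffer \cite{DS}. Fix $\theta\in(1,1/\alpha)$. Choose pairwise coprime square-free integers $N_j$ with $L_j:=\sum_{p\mid N_j}1/p\ge j$. Given numbers $0<\ve_j\le1/(2N_j)$, put $\psi(q):=q\ve_j$ if $q>1$ divides $N_j$, and $\psi(q):=0$ for all other $q$.

Let $\tau(\cdot)$ be the divisor function. Since $\min\{1,x\}\le\omega(x)\ll x^{1/\theta}$, every divisor $d>1$ of $N_j$ satisfies
$$
\ve_j\,\tau(N_j/d)\le\Delta_d\ll\ve_j\,\tau(N_j/d)^\theta.
$$
Also $\Delta_1<\infty$, because $N_j\ge2^j$ and so $\sum_j\tau(N_j)\ve_j^{1/\theta}<\infty$. For $0\le\beta\le1$ we have
$$
\sum_{d\mid N_j}\varphi(d)\tau(N_j/d)^\beta=\prod_{p\mid N_j}(p-1+2^\beta)\asymp N_je^{(2^\beta-1)L_j},
$$
and omitting $d=1$ does not affect the order of magnitude.

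Write $M_j(\beta):=\ve_j^\alpha N_je^{(2^\beta-1)L_j}$. The divisors of $N_j$ other than $1$ contribute $\asymp M_j(1)$ to \eqref{naive} and $\asymp M_j(0)$ to \eqref{catlin}. Up to constants, their contribution to $\sum\varphi(d)\Delta_d^\alpha$ lies between $M_j(\alpha)$ and $M_j(\theta\alpha)$. Now $0<\alpha<\theta\alpha<1$. If we define $\ve_j$ by $M_j(1)=\frac12$, then \eqref{naive} diverges and $\cH^s(\cS_n^\times(\psi))=0$. If we define $\ve_j$ by $M_j(\alpha)=\frac12$, then \eqref{catlin} converges and $\cH^s(\cS_n^\times(\psi))=\infty$. In both cases $\ve_j\le\ve_j^\alpha\le1/(2N_j)$, as required.

\subsection{A zero-full law for linear forms}\label{forms}

Let $m\ge1$, and let $\mathcal V$ consist of one vector from each pair $\pm\vv v$ of primitive vectors in $\Z^m$. Every non-zero integer vector is uniquely $\pm q\vv v$ with $(\vv v,q)\in\mathcal V\times\N$. Let $\Psi:\Z^m\to[0,\infty)$ be an even function; this loses no generality. Let $\cS^\times_{m,n}(\Psi)$ be the set of $m\times n$ matrices $\vv X\in I^{mn}$ whose columns $\vv x_i$ satisfy
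$$
\prod_{i=1}^n\|q(\vv v\cdot\vv x_i)\|<\Psi(q\vv v)\qquad\text{for i.m. }(\vv v,q)\in\mathcal V\times\N.
$$
Define $\cD^\times_{m,n}(\Psi)$ in the same way with $\|\cdot\|'$. Up to countably many hyperplanes, these are the sets of \cite[\S3.1]{BHV}. For monotonic $\Psi$, laws for $\cS^\times_{m,n}(\Psi)$ can be found in \cite{He}. With $|\vv v|$ denoting the supremum norm, put
$$
\psi_{\vv v}(q):=\Psi(q\vv v),\qquad F_{\vv v}(t):=|\vv v|\,F(t/|\vv v|).
$$

\begin{theorem}\label{t3}
Let $m\ge1$ and $n\ge2$. Let $f(r)=r^{mn-1}F(r)$, with $F$ as in Theorem~\ref{t2}. Then, relative to the cube $I^{mn}$, the measures $\cH^f(\cS^\times_{m,n}(\Psi))$ and $\cH^f(\cD^\times_{m,n}(\Psi))$ are governed respectively by
$$
\sum_{\vv v\in\mathcal V}\Sigma_\cS(\psi_{\vv v},F_{\vv v})\qquad\text{and}\qquad\sum_{\vv v\in\mathcal V}\Sigma_\cD(\psi_{\vv v},F_{\vv v}).
$$
\end{theorem}

\begin{proof}
We run the proofs of Theorems~\ref{t1} and \ref{t2} with $\mathcal V\times\N$ as the index set. The divisors of $(\vv v,q)$ are the pairs $(\vv v,d)$ with $d\mid q$, and $\delta_q(\vv x)$ becomes $\delta_q(\vv v\vv X)$. Each $\vv v$ has its own independent copy of the variables $T_{d,i}$. Contents and hulls attached to $\vv v$ are formed in $\R^n$ with the dimension function
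$$
f_{\vv v}(r):=r^{n-1}F_{\vv v}(r)=r^ng(r/|\vv v|).
$$
Once $F$ is scaled so that $g(1)\ge1$, every $f_{\vv v}$ satisfies \eqref{norm}. So all implied constants are uniform in $\vv v$. Four steps need to be modified.

\medskip
(1) In Lemma~\ref{compare}, Theorem~KM is replaced by the following case of a theorem of Ram\'irez \cite{Ra}. If $\sum_{\vv v,q}\varphi(q)\rho_{\vv v,q}=\infty$, then for almost every $\vv x\in I^m$ we have $\delta'_q(\vv v\cdot\vv x)<\rho_{\vv v,q}$ for infinitely many $(\vv v,q)$. The rest of that proof only needs $\rho_{\vv v,q}\to0$ as $q\to\infty$ for each fixed $\vv v$.

\medskip
(2) In Lemma~\ref{gcd} the measure may depend on $\vv v$. Indices with different $\vv v$ have no common divisor, so the double sum over $A_j$ splits into sums over sets $A_{j,\vv v}$. We apply Theorem~DH to each and use $\sum_{\vv v}(\#A_{j,\vv v})^{1+\ve}\le(\#A_j)^{1+\ve}$. In that lemma and in Proposition~\ref{leb}, the conditions $q>N$ and $d>N$ become $q|\vv v|>N$ and $d|\vv v|>N$. The weight $w$ is taken to vanish for all but finitely many $\vv v$.

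\medskip
(3) In \S\ref{conv}, the covering sets are pulled back by $\vv X\mapsto\vv v\vv X$. For any $E\subset\R^n$,
$$
\Hc(\{\vv X\in I^{mn}:\vv v\vv X\in E+\Z^n\})\ll_{m,n}\cH_\infty^{f_{\vv v}}(E).
$$
It suffices to check this when $E$ is a cube of side $r\le1$. Then each column of $\vv X$ lies in $O(|\vv v|)$ slabs of thickness at most $r/|\vv v|$. So $O(|\vv v|^n(|\vv v|/r)^{(m-1)n})$ cubes of side $r/|\vv v|$ suffice, at total cost $O(f_{\vv v}(r))$. The exceptional matrices are those for which some $\vv v\cdot\vv x_i$ is rational. They lie on countably many hyperplanes, which are $\cH^f$-null because $F(0)=0$.

\medskip
(4) In Lemma~\ref{lift}, inequality \eqref{local} provides a set $E\subset B(\vv v\vv X,2r)$ with $\cH^{f_{\vv v}}_\infty(E)\ge r^n$. Put $\rho:=r/|\vv v|$. Then $\rho\le1/(\varphi(q)|\vv v|)$, which tends to $0$ along the index set. To apply Lemma~\ref{mtp} in $\R^{mn}$, it is enough to show that
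$$
\Hc\big(\{\vv Y\in B(\vv X,(m+2)\rho):\vv v\vv Y\in E\}\big)\ge\rho^{mn}.
$$
We may assume that $|v_1|=|\vv v|$. Cover this set by cubes of sides $r_j$. Fix the last $m-1$ rows of $\vv Y$ within $\rho/2$ of those of $\vv X$. The resulting fiber is a translate of $v_1^{-1}E$. So the sum of $f_{\vv v}(|\vv v|r_j)=|\vv v|^nr_j^ng(r_j)$, over the cubes meeting this fiber, is at least $r^n$. Integrating over the last $m-1$ rows gives $|\vv v|^n\sum_jf(r_j)\ge\rho^{(m-1)n}r^n$, as required.

\medskip
The other estimates in \S\ref{proof1} and in the proof of Theorem~\ref{t2} involve one $\vv v$ at a time, and are simply summed over $\vv v$.
\end{proof}

\end{document}
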